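\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\td}{{\mathbb T}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\pn}{{\mathbb P}^n}
\newcommand{\lb}{\lambda}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ff}{{\mathcal F}}
\newcommand{\el}{{\mathcal L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bx}{\hfill\rule{.25cm}{.25cm}\medbreak}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title{Every Stein open subset of projective space\\ is a projective resolvent set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=(A_0,\dots,A_n)$ be a tuple in a unital Banach algebra. Its {\em projective resolvent set} $p^c(A)$ consists of the points of $\pn$ at which $A(z)=z_0A_0+\cdots+z_nA_n$ is invertible. This set is known to be Stein. We prove the converse: for every $n$, every Stein open subset of $\pn$ equals $p^c(A)$ for a tuple of Hilbert space operators. The tuple can be chosen so that $\|A^{-1}(z)\|$ is bounded by a fixed negative power of the distance to the spectrum. It can also be chosen so that a prescribed holomorphic function of degree $-1$ on the cone $P^c(A)$ over $p^c(A)$ is a matrix coefficient of $A^{-1}(z)$. As consequences, $P^c(A)$ can be simply connected, and on every connected pseudoconvex cone with finitely generated first homology the forms $\phi(A^{-1}(z)dA(z))$, with $\phi$ central, exhaust $H^1_d$ for a suitable tuple.
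\end{abstract}

\maketitle

\section{Introduction}

Every nonempty compact subset of the plane is the spectrum of an operator. This paper settles the corresponding question for the projective spectrum of Yang \cite{Ya}. For a tuple $A=(A_0,\dots,A_n)$ in a unital Banach algebra $\bb$, put $A(z)=\sum_j z_jA_j$ and
\[P(A)=\{z\in\cc^{n+1}:\ A(z)\ \text{is not invertible}\},\qquad P^c(A)=\cc^{n+1}\setminus P(A).\]
The corresponding subsets of $\pn$ are the projective spectrum $p(A)$ and the projective resolvent set $p^c(A)$. Theorems 2.3 and 2.4 of \cite{Ya} say that the components of $P^c(A)$ are domains of holomorphy if $\bb$ is reflexive or is a $C^*$-algebra. The same is now known for every $\bb$ (He and Yang \cite{HY}; it also follows from \cite{ZKKP}, see the account in \cite{DY}). Our main result, Theorem \ref{main}, is that there is no other restriction, even for $C^*$-algebras: {\em an open subset of $\pn$ is a projective resolvent set if and only if it is Stein.}

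We know of two partial converses. Every projective hypersurface is the projective spectrum of a tuple of matrices (Backelin and Herzog \cite{BH}). S{\l}odkowski \cite{Sl} showed that a bounded analytic multifunction on a bounded planar domain is the spectrum of a holomorphic family of operators. His theorem concerns pseudoconcave sets in two variables, and the family is not linear in the parameter. We also prove a realization theorem for holomorphic functions. Such theorems are known near a point, and for entire functions (see Kalyuzhnyi-Verbovetzkii \cite{Ka} and Augat, Martin and Shamovich \cite{AMS}). Here the pencil is invertible on the whole of an arbitrary pseudoconvex domain, and nowhere else. The sections run as follows.\medskip

Section 1. {\em Preparation}. We recall why pseudoconvexity is necessary, set up weighted Bergman spaces, and state Skoda's division theorem, which is the main analytic tool.

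Section 2. {\em Two division problems}. We solve a Bezout equation and a homogeneous version of Hefer's problem. The point is that the second is solved with no loss of weight.

Section 3. {\em Construction of the tuple}. The two solutions are assembled on a full Fock space. This proves the main theorem and the realization theorem.

Section 4. {\em The form $A^{-1}(z)dA(z)$ and the space $H^1_d(P^c(A),\cc)$}. By \cite[Theorem 3.3]{Ya}, a trace produces a nonzero class in this space. We show that without a trace the space can vanish, and that central functionals can be made to produce all of it.

\section{Preparation}

Throughout, $n\geq1$, $x\cdot y=\sum_jx_jy_j$, and $S$ is the unit sphere of $\cc^{n+1}$ with its normalized measure $\sigma$. A {\em cone} is a nonempty open set $\Omega\subset\cc^{n+1}\setminus\{0\}$ invariant under $\cc^\times$. A function on $\Omega$ has {\em degree $k$} if $f(tz)=t^kf(z)$ for $t\in\cc^\times$. Pseudoconvex sets and Stein manifolds need not be connected. Recall that an open set is pseudoconvex exactly when its components are domains of holomorphy \cite{Ho}. By Hartogs' theorem, the complement of a pseudoconvex cone contains a nonzero vector. The following facts are known, and we include the short proofs.

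\begin{prop}\label{nec}
{\rm(a)} For every tuple $A$ in a unital Banach algebra, $P^c(A)$ is pseudoconvex.

{\rm(b)} A cone $\Omega$ is pseudoconvex if and only if its image $U\subset\pn$ is Stein.
\end{prop}
\begin{proof}
(a) The function $\|A^{-1}(z)\|+|z|^2$ is a plurisubharmonic exhaustion of $P^c(A)$.

(b) If $\Omega$ is pseudoconvex, then $\log|z|-\log\dist(z,\partial\Omega)$ is a continuous strictly plurisubharmonic exhaustion of $U$, so $U$ is Stein \cite{Na}. If $U$ is Stein, it has a smooth exhaustion $\psi$ whose Levi form dominates the Fubini--Study form $i\partial\bar\partial\log|z|$. Then $\psi([z])+\big|\log|z|\big|$ is a plurisubharmonic exhaustion of $\Omega$.
\end{proof}

{\bf Definition.} A {\em gauge} for a pseudoconvex cone $\Omega$ is a function $\rho:\cc^{n+1}\to[0,\infty)$ such that
\[|\rho(z)-\rho(w)|\leq|z-w|,\qquad \rho(tz)=|t|\rho(z),\qquad \Omega=\{\rho>0\},\]
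and $-\log\rho$ is plurisubharmonic on $\Omega$.\medskip

Note that $\rho(z)\leq|z|$. By Oka's lemma, the distance to the complement of $\Omega$ is a gauge. A standard device gives smaller ones.

\begin{lem}\label{gauge}
Let $f$ be a Banach space valued holomorphic function of degree $-1$ on a pseudoconvex cone $\Omega$. Then $\Omega$ has a gauge $\rho$ with $\rho(z)\|f(z)\|\leq1$.
\end{lem}
\begin{proof}
The set $\{(z,t)\in\Omega\times\cc:\ |t|\,\|f(z)\|<1\}$ is a pseudoconvex cone in $\cc^{n+2}$. Let $\rho(z)$ be the distance from $(z,0)$ to its complement.
\end{proof}

Until the end of the proof of Theorem \ref{const} we fix $\Omega$ and a gauge $\rho$. The letter $C$ denotes positive constants that depend only on $n$. For $q\in\{n+1,\,3n+4\}$, let $E_q$ be the space of holomorphic functions $f$ of degree $-1$ on $\Omega$ with
\[\|f\|_q^2=\int_{S\cap\Omega}|f|^2\rho^{2q}\,d\sigma<\infty.\]
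Let $z\in\Omega$ and $1/2\leq|z|\leq1$. On the ball of radius $\rho(z)/2$ about $z$ we have $\rho\geq\rho(z)/2$, so the integral of $|f|^2$ over this ball is at most $C\rho(z)^{-2q}\|f\|_q^2$. The mean value inequality and Cauchy's estimate give
\begin{equation}\label{point}
|f(z)|\leq C\rho(z)^{-q-n-1}\|f\|_q,\qquad |\nabla f(z)|\leq C\rho(z)^{-q-n-2}\|f\|_q.
\end{equation}
Thus $E_q$ is a separable Hilbert space with bounded point evaluations. We set
\[p=3n+4,\qquad E=E_p,\qquad \|f\|=\|f\|_p.\]
Since $\rho\leq1$ on $S$, we have $\|f\|\leq\|f\|_{n+1}$. As usual, the Hilbert tensor product $E\otimes E$ is the space of holomorphic functions on $\Omega\times\Omega$ which have degree $-1$ in each variable and are square integrable for $\rho(w)^{2p}\rho(z)^{2p}d\sigma(w)d\sigma(z)$.

We use Skoda's theorem in the following form. Integrals with no measure indicated are taken against Lebesgue measure.

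\begin{thm}[Skoda \cite{Sk}]\label{skoda}
Let $D\subset\cc^m$, $m\geq n$, be pseudoconvex and let $\psi$ be continuous and plurisubharmonic on $D$. Let $G:D\to\cc^n$ be holomorphic and not identically zero on any component. If $F$ is holomorphic on $D$ and the right side below is finite, then there is a holomorphic $h:D\to\cc^n$ with $h\cdot G=F$ and
\[\int_D|h|^2|G|^{1-2n}e^{-\psi}\leq(2n-1)\int_D|F|^2|G|^{-2n-1}e^{-\psi}.\]
\end{thm}

For $n\geq2$ this is Th\'eor\`eme 1 of \cite{Sk} with $\alpha=(2n-1)/(2n-2)$. For $n=1$ one takes $h=F/G$, which is locally square integrable and hence holomorphic.

\section{Two division problems}

\begin{lem}\label{bez}
For each nonzero $\lb\notin\Omega$ there is an $a\in (E_{n+1})^{n+1}$ with $\|a\|_{n+1}\leq C$ and
\[z\cdot a(z)=1,\qquad \lb\cdot a(z)=0,\qquad z\in\Omega.\]
\end{lem}
\begin{proof}
Choose orthonormal vectors $\ell_1,\dots,\ell_n$ with $\ell_i\cdot\lb=0$, and put $G_i(z)=\ell_i\cdot z$. Then $|G(z)|=\dist(z,\cc\lb)$. Since $\rho$ vanishes on $\cc\lb$, we have $\rho(z)\leq|G(z)|\leq|z|$. Apply Theorem \ref{skoda} on $\Omega$ with $F=1$ and $e^{-\psi}=\rho^{2n+2}e^{-|z|^2}$. It gives $h$ with $h\cdot G=1$ and
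\[\int_\Omega|h|^2|z|^{1-2n}\rho^{2n+2}e^{-|z|^2}\leq C\int_\Omega\rho\, e^{-|z|^2}\leq C.\]
Replace $h(z)$ by the mean of $t\,h(tz)$ over $t\in\td$. This preserves the equation and the estimate. The new $h$ satisfies $h(tz)=t^{-1}h(z)$ for $t\in\td$, so it has degree $-1$ by the identity theorem. Polar coordinates now give $\|h\|_{n+1}\leq C$. Take $a=\sum_ih_i\ell_i$.
\end{proof}

If $f(z)=\langle A^{-1}(z)x,y\rangle$, then the functions $g_j(w,z)=\langle A^{-1}(w)A_jA^{-1}(z)x,y\rangle$ satisfy equations (\ref{hefer}) below. The next lemma solves these equations for every $f\in E$, before any tuple is given.

\begin{lem}\label{hef}
For each $f\in E$ there is a $g\in(E\otimes E)^{n+1}$ with $\|g\|\leq C\|f\|$ and
\begin{equation}\label{hefer}
z\cdot g(w,z)=f(w),\qquad w\cdot g(w,z)=f(z),\qquad w,z\in\Omega.
\end{equation}
\end{lem}
\begin{proof}
Fix one $a$ from Lemma \ref{bez}, and put
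\[F(w,z)=f(z)-f(w)\,\big(w\cdot a(z)\big).\]
This function has degree $0$ in $w$ and degree $-1$ in $z$, and $F(tz,z)=0$ for $t\in\cc^\times$. It suffices to find $\gamma\in(E\otimes E)^{n+1}$ with
\begin{equation}\label{gam}
z\cdot\gamma=0,\qquad w\cdot\gamma=F,\qquad \|\gamma\|\leq C\|f\|,
\end{equation}
for then $g=f(w)a(z)+\gamma$ has the required properties.\smallskip

{\em Step 1: an estimate for $F$.} Write $|w\wedge z|=|z|\dist(w,\cc z)$, which is symmetric in $w$ and $z$. We claim that
\begin{equation}\label{J}
J:=\iint_{(S\cap\Omega)^2}\frac{|F(w,z)|^2}{|w\wedge z|^{2n+1}}\,\rho(w)^{2p}\rho(z)^{2p}\,d\sigma(w)d\sigma(z)\leq C\|f\|^2.
\end{equation}
For $w,z\in S\cap\Omega$ put $s=|w\wedge z|$. The definition of a gauge gives $|\rho(w)-\rho(z)|\leq s$.

Suppose first that $s\geq\rho(z)/4$. Then also $s\geq\rho(w)/5$, so the integrand is at most
\[C|f(z)|^2\rho(z)^{2p}\rho(w)^{2p-2n-1}+C|f(w)|^2\rho(w)^{2p}\,|a(z)|^2\rho(z)^{2p-2n-1}.\]
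Since $2p-2n-1\geq2n+2$, the integral of this is at most $C\|f\|^2$.

Now suppose that $s<\rho(z)/4$. Let $tz$ be the orthogonal projection of $w$ on $\cc z$. The segment from $tz$ to $w$ has length $s$, and its points $\zeta$ satisfy $1/2\leq|\zeta|\leq1$ and $\rho(\zeta)\geq\rho(z)/2$. We have $F(tz,z)=0$, so (\ref{point}), applied to $f$ and to $a$, gives
\[|F(w,z)|\leq Cs\,\rho(z)^{-p-n-2}\rho(z)^{-2n-2}\|f\|=Cs\,\rho(z)^{-2p}\|f\|.\]
As $\rho(w)\leq2\rho(z)$, the integrand is at most $Cs^{1-2n}\|f\|^2$. Finally, $s^{1-2n}$ is integrable in $w$, because $s$ is comparable to the distance from $w$ to the circle $\td z$, which has real codimension $2n$ in $S$. This proves (\ref{J}).\smallskip

{\em Step 2: division.} To apply Theorem \ref{skoda} we need $n$ equations for the condition $[w]=[z]$. We obtain them by writing the line $\cc z$ as the kernel of a matrix.

For an $n\times(n+1)$ matrix $\xi$, define $z(\xi)\in\cc^{n+1}$ by $y\cdot z(\xi)=\det\binom{\xi}{y}$ for all rows $y$. Then $\xi z(\xi)=0$, and
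\[z(u\xi)=(\det u)\,z(\xi)\quad(u\in GL_n),\qquad z(\xi v)=v^{-1}z(\xi)\quad(v\in SL_{n+1}).\]
The map $\xi\mapsto z(\xi)$ is a submersion from the matrices of rank $n$ onto $\cc^{n+1}\setminus\{0\}$, and its fibres are the orbits of $SL_n$. The number $|z(\xi)|$ is the product of the singular values of $\xi$. Hence, with $|\xi|$ the Hilbert--Schmidt norm,
\begin{equation}\label{sing}
|\xi|^{1-n}\,|w\wedge z(\xi)|\leq|\xi w|\leq|\xi||w|.
\end{equation}
Let $H\geq0$ be measurable on $\cc^{n+1}$, with $H(tz)=|t|^mH(z)$, where $m\geq0$. Let $k+nm\geq0$. Polar coordinates, and averaging over $v\in SU(n+1)$, show that
\begin{equation}\label{polar}
\int H(w)e^{-|w|^2}=c\int_SH\,d\sigma,\qquad \int H(z(\xi))\,|\xi|^ke^{-|\xi|^2}=c'\int_SH\,d\sigma,
\end{equation}
where $c,c'\in(0,\infty)$ depend only on $m,k,n$.

Let $D=\{(w,\xi):\ w\in\Omega,\ z(\xi)\in\Omega\}$ and
\[\psi=|w|^2+|\xi|^2-2p\log\rho(w)-2p\log\rho(z(\xi)).\]
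This is a plurisubharmonic exhaustion of $D$, so $D$ is pseudoconvex. By (\ref{sing}) and (\ref{polar}),
\[\int_D|F(w,z(\xi))|^2\,|\xi w|^{-2n-1}e^{-\psi}\leq CJ.\]
Theorem \ref{skoda}, with $G=\xi w$, gives a holomorphic row $h$ with $h\,\xi w=F(w,z(\xi))$. Put $\gamma_0=h\xi$. Using the upper bound in (\ref{sing}), we get
\begin{equation}\label{gam0}
z(\xi)\cdot\gamma_0=0,\qquad w\cdot\gamma_0=F(w,z(\xi)),\qquad \int_D|\gamma_0|^2|\xi|^{-2n-1}|w|^{1-2n}e^{-\psi}\leq CJ.
\end{equation}

{\em Step 3: averaging.} Replace $\gamma_0(w,\xi)$ by the mean of $t\,(\det u)\,\gamma_0(tw,u\xi)$ over $(t,u)\in\td\times U(n)$. All three parts of (\ref{gam0}) are preserved, and now
\[\gamma_0(tw,u\xi)=t^{-1}(\det u)^{-1}\gamma_0(w,\xi)\]
for $(t,u)\in\td\times U(n)$. By the identity theorem this holds for all $(t,u)\in\cc^\times\times GL_n$. Therefore $\gamma_0(w,\xi)=\gamma(w,z(\xi))$, where $\gamma$ is holomorphic on $\Omega\times\Omega$ and has degree $-1$ in each variable. By (\ref{polar}), the integral in (\ref{gam0}) is a positive constant, depending only on $n$, times $\|\gamma\|^2$. Together with (\ref{J}), this gives (\ref{gam}).
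\end{proof}

We restate the two lemmas in the form in which they will be used. Let
\[\el=\{a\in E^{n+1}:\ w\cdot a(w)\ \text{is constant on}\ \Omega\},\]
and denote the constant by $\tau_0(a)$. Since point evaluations are bounded, $\el$ is closed and $\tau_0$ is a bounded functional. Lemma \ref{bez} provides, for each nonzero $\lb\notin\Omega$, an element $a^\lb\in\el$ with $\tau_0(a^\lb)=1$ and $\lb\cdot a^\lb=0$.

For $f\in E$, let $\Gamma f$ be the solution of (\ref{hefer}) of least norm. It depends linearly on $f$. The second equation in (\ref{hefer}) says that $(\Gamma f)(\cdot,z)\in\el$ for every $z$. So the component of $\Gamma f$ in $\el^\perp\otimes E$ vanishes at every $z$, and is zero. We thus have a bounded linear map
\[\Gamma:E\to\el\otimes E,\qquad z\cdot(\Gamma f)(\cdot,z)=f.\]
Fix $r>0$, depending only on $n$, such that
\begin{equation}\label{r}
r\|\Gamma\|\leq1/2\qquad\text{and}\qquad r\|a^\lb\|\leq1/2\ \ \text{for all}\ \lb.
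\end{equation}

\section{Construction of the tuple}

Fock spaces and backward shifts are familiar tools in realization theory (cf. \cite{AMS}). We use the Fock space over $\el$. Since $\Gamma$ returns to the same space $E$, it can be iterated there, and one Neumann series serves for all $z\in\Omega$.

\begin{thm}\label{const}
There are a separable Hilbert space $\hh$, a tuple $A$ in $B(\hh)$ with $\|A(z)\|\leq|z|$, and bounded linear maps $b:E\to\hh$ and $c:\hh\to\cc$ such that

{\rm(a)} $A(z)$ is invertible for $z\in\Omega$, and $\|A^{-1}(z)\|\leq C\rho(z)^{-8n-10}$ on $S\cap\Omega$;

{\rm(b)} $\ker A(\lb)\neq\{0\}$ for every $\lb\notin\Omega$;

{\rm(c)} $c\,A^{-1}(z)\,bf=f(z)$ for all $f\in E$ and $z\in\Omega$.
\end{thm}
\begin{proof}
Let $\ff=\bigoplus_{k\geq0}\el^{\otimes k}$, with vacuum vector $\one$, so that $\ff=\cc\one\oplus(\ff\otimes\el)$. Let $Y=\ff\otimes E$. For $u\in\ff$, $a\in\el$ and $f\in E$, define bounded operators by
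\begin{align*}
M(z)&:\ff\to Y,& M(z)(u\otimes a)&=u\otimes(z\cdot a),& M(z)\one&=0,\\
\tau&:\ff\to\ff,& \tau(u\otimes a)&=\tau_0(a)u,& \tau\one&=0,\\
e_z&:Y\to\ff,& e_z(u\otimes f)&=f(z)u,\\
\Theta&:Y\to Y,& \Theta(u\otimes f)&=u\otimes\Gamma f.
\end{align*}
In the last line we use the inclusion $\ff\otimes\el\otimes E\subset Y$. The operator $M(z)$ is defined for all $z\in\cc^{n+1}$, is linear in $z$, and has norm at most $|z|$. The operator $e_z$ is defined for $z\in\Omega$. The operators $\tau$ and $\Theta$ do not depend on $z$, and $\|r\Theta\|\leq1/2$ by (\ref{r}). For $z\in\Omega$ we have
\begin{equation}\label{key}
e_zM(z)=\tau,\qquad M(z)e_z\Theta=I_Y.
\end{equation}
Indeed, the first identity says that $z\cdot a(z)=\tau_0(a)$, and the second says that $z\cdot(\Gamma f)(\cdot,z)=f$. In particular $\Theta$ has closed range. Put
\[\hh=\ker(\tau-rI)\subset\ff,\qquad Z=Y\ominus\ran\Theta,\]
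let $Q$ be the orthogonal projection of $Y$ onto $Z$, and consider the linear pencil
\[T(z)=QM(z)|_{\hh}:\ \hh\to Z.\]

{\em $T(z)$ is injective for $z\in\Omega$.} Suppose $v\in\hh$ and $M(z)v=\Theta x$. By (\ref{key}),
\[rv=\tau v=e_zM(z)v=e_z\Theta x,\qquad\text{so}\qquad r\Theta x=rM(z)v=M(z)e_z\Theta x=x.\]
Since $I-r\Theta$ is invertible, $x=0$, and hence $v=0$.

{\em $T(z)$ is surjective for $z\in\Omega$.} Given $y\in Y$, put
\begin{equation}\label{inv}
x=(I-r\Theta)^{-1}\big(ry-M(z)e_zy\big),\qquad v=r^{-1}e_z(y+\Theta x).
\end{equation}
The first formula means that $M(z)e_zy+x=r(y+\Theta x)$. By (\ref{key}),
\[M(z)v=r^{-1}\big(M(z)e_zy+x\big)=y+\Theta x,\qquad \tau v=e_zM(z)v=e_z(y+\Theta x)=rv.\]
So $v\in\hh$ and $T(z)v=Qy$. For $z\in S\cap\Omega$, (\ref{point}) gives $\|e_z\|\leq C\rho(z)^{-4n-5}$, and then (\ref{inv}) gives $\|T^{-1}(z)\|\leq C\rho(z)^{-8n-10}$.

{\em $T(\lb)$ has a kernel for $\lb\notin\Omega$.} For $\lb\neq0$, the series
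\[v=\sum_{k\geq0}r^k(a^\lb)^{\otimes k}\]
converges by (\ref{r}), and $v\neq0$. Since $\tau_0(a^\lb)=1$, we have $\tau v=rv$. Since $\lb\cdot a^\lb=0$, we have $M(\lb)v=0$. This also shows that $\hh\neq\{0\}$, which settles the case $\lb=0$.

{\em Matrix coefficients.} Take $y=\one\otimes f$ in (\ref{inv}). The vector $e_z\Theta x$ lies in $\ff\otimes\el$, so it is orthogonal to $\one$. Therefore
\[r\,\langle T^{-1}(z)Q(\one\otimes f),\one\rangle=f(z).\]

Finally, $\hh$ and $Z$ are isomorphic, so there is a unitary $W:Z\to\hh$. Put $A(z)=WT(z)$, $bf=WQ(\one\otimes f)$ and $cv=r\langle v,\one\rangle$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\Omega\subset\cc^{n+1}$ be a cone, with image $U\subset\pn$. The following are equivalent.

{\rm(a)} $\Omega=P^c(A)$ for a tuple $A$ in some unital Banach algebra.

{\rm(b)} $\Omega=P^c(A)$ for a tuple $A$ of bounded operators on a separable Hilbert space.

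{\rm(c)} Every component of $\Omega$ is a domain of holomorphy.

{\rm(d)} $U$ is Stein.

\noindent When they hold, the tuple in {\rm(b)} can be chosen so that $A(\lb)$ has a nonzero kernel for every $\lb\in P(A)$, and so that for $z\in S\cap\Omega$,
\[\|A(z)\|\leq1,\qquad \|A^{-1}(z)\|\leq C\dist(z,P(A))^{-8n-10},\]
where $C$ depends only on $n$.
\end{thm}
\begin{proof}
Clearly (b) implies (a). By Proposition \ref{nec}, (a) implies (c), and (c) is equivalent to (d). If (c) holds, apply Theorem \ref{const} with $\rho$ the distance to the complement of $\Omega$.
\end{proof}

The empty set is the resolvent set of the zero tuple. Also, $P(A)$ does not change if $B(\hh)$ is replaced by the unital $C^*$-algebra generated by $A$. So Theorem \ref{main} is the exact converse of \cite[Theorem 2.4]{Ya}. Other gauges give the realization theorem.

\begin{thm}\label{real}
Let $\Omega$ be a pseudoconvex cone, let $\kk_1,\kk_2$ be nonzero separable Hilbert spaces, and let $f:\Omega\to B(\kk_1,\kk_2)$ be holomorphic of degree $-1$. Then there are a tuple $A$ on a separable Hilbert space and bounded operators $\alpha,\beta$ such that
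\[P^c(A)=\Omega\qquad\text{and}\qquad f(z)=\alpha A^{-1}(z)\beta,\quad z\in\Omega.\]
\end{thm}
\begin{proof}
Take the gauge of Lemma \ref{gauge}. Then $x\mapsto f(\cdot)x$ is a contraction $V:\kk_1\to E\otimes\kk_2$. With $A,b,c$ as in Theorem \ref{const},
\[f(z)=(c\otimes I)\,(A(z)\otimes I)^{-1}\,(b\otimes I)V.\qedhere\]
\end{proof}

\begin{corr}
Let $D\subset\cc^n$ be a nonempty pseudoconvex open set and let $f:D\to B(\kk_1,\kk_2)$ be holomorphic. There are Hilbert space operators $A_0,\dots,A_n,\alpha,\beta$ such that $A_0+\sum_j\zeta_jA_j$ is invertible exactly when $\zeta\in D$, and
\[f(\zeta)=\alpha\,(A_0+\zeta_1A_1+\cdots+\zeta_nA_n)^{-1}\beta,\qquad\zeta\in D.\]
\end{corr}
\begin{proof}
The cone $\{(t,t\zeta):\ t\in\cc^\times,\ \zeta\in D\}$ is biholomorphic to $\cc^\times\times D$, so it is pseudoconvex. Apply Theorem \ref{real} to $t^{-1}f(\zeta)$.
\end{proof}

{\bf Example 1}. The Fatou set of a holomorphic self-map of $\pn$ of degree at least two is Stein (Ueda \cite{Ue}). So the Julia set of every such map is a projective spectrum. Compare \cite{Ya2}, where a projective spectrum of the infinite dihedral group is identified with the Julia set of a rational map.\bx

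When $n=1$, normal operators give resolvents that grow like the reciprocal of the distance to the spectrum. The next example shows that this cannot always be achieved when $n=2$.\medskip

{\bf Example 2}. Let $A$ be any tuple whose projective spectrum is the cubic $z_0z_2^2=z_1^3$. Put $W=A_0+xA_1+yA_2$ and $q=y^2-x^3$. Suppose that near the origin $\|W^{-1}\|$ is at most a constant times the reciprocal of the distance to $\{q=0\}$. Then $qW^{-1}$ is bounded there, so it extends to a holomorphic function $R=\sum R_{ij}x^iy^j$. The distance from $(x,0)$ to the curve is at least $(|x|/2)^{3/2}$ for small $x$. Hence $R(x,0)=O(|x|^{3/2})$, that is, $R_{00}=R_{10}=0$. Comparing coefficients in $WR=RW=qI$ gives
\[A_0R_{20}=0,\quad A_0R_{30}+A_1R_{20}=-I,\quad R_{01}A_0=0,\quad R_{01}A_1=-R_{11}A_0.\]
Multiplying the second equation on the left by $R_{01}$, we get $R_{01}=R_{11}A_0R_{20}=0$. The coefficients of $y^2$ now give $A_0R_{02}=R_{02}A_0=I$. This is impossible, since $[1,0,0]\in p(A)$.\bx

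We have not tried to optimize the exponent $8n+10$.\medskip

{\bf Question A}. What is the best exponent in Theorem \ref{main}?

\section{The form $A^{-1}(z)dA(z)$ and the space $H^1_d(P^c(A),\cc)$}

Write $\omega_A=A^{-1}(z)dA(z)$. A bounded functional $\phi$ on $\bb$ is {\em central} if $\phi(xy)=\phi(yx)$. In that case $\phi(\omega_A)$ is closed \cite[Theorem 3.2]{Ya}, and its integral over the circle $\td z$ is $2\pi i\,\phi(I)$. This is why no component of $P^c(A)$ is simply connected when $\bb$ is a $C^*$-algebra with a trace. The hypothesis of a trace cannot be dropped.\medskip

{\bf Example 3}. Identify $\cc^2\otimes\cc^2\otimes\cc^2$ with $\cc^8$, and let
\[\Sigma=\{[x\otimes x\otimes\bar x]:\ x\in\cc^2,\ |x|=1\}\subset{\mathbb P}^7.\]
This is the image, under the Segre embedding, of the totally real sphere $\{([x],[x],[\bar x])\}$ in $({\mathbb P}^1)^3$. The squared distance to a compact totally real submanifold is strictly plurisubharmonic near it, so a thin tubular neighborhood $U$ of $\Sigma$ is Stein. By Theorem \ref{main}, $U=p^c(A)$ for a tuple of eight Hilbert space operators. The cone $P^c(A)$ is homotopy equivalent to the set of unit vectors lying over $\Sigma$. The map $x\mapsto x\otimes x\otimes\bar x$ commutes with multiplication by $\td$, so it is a homeomorphism from $S^3$ onto this set. Thus $P^c(A)$ is connected and simply connected, and $H^1_d(P^c(A),\cc)=0$.\bx

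In the other direction, central functionals can account for all of $H^1_d$. (For classes obtained from cyclic cocycles, see Cade and Yang \cite{CY}.) The proof combines Theorem \ref{real} with the classical perturbation determinant. It also uses a theorem of Bass \cite[Chapter IX, (4.6)]{Ba}: if $P$ is a finitely generated projective module of constant positive rank over a commutative ring $R$, then $P\otimes P'\cong R^m$ for some module $P'$ and some $m\geq1$.

\begin{thm}\label{coh}
Let $\Omega$ be a connected pseudoconvex cone with $H_1(\Omega,\z)$ finitely generated. Then there is a tuple $A$ in a unital Banach algebra $\bb$ such that $P^c(A)=\Omega$ and every class in $H^1_d(\Omega,\cc)$ is represented by $\phi(\omega_A)$ for some central $\phi\in\bb^*$.
\end{thm}
\begin{proof}
Since $\Omega$ is Stein and $H_1(\Omega,\z)$ is finitely generated, $H^1_d(\Omega,\cc)$ is spanned by finitely many classes $df_i/f_i$, with $f_i$ holomorphic and nowhere zero. The mean of $df_i/f_i$ over $\td$ has the same periods, so it is again a logarithmic derivative. We may therefore assume that $df_i/f_i$ is invariant under $\td$. Then $f_i$ transforms by a character of $\td$, so it has some integer degree $k_i$. Fix $a$ as in Lemma \ref{bez}.

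Suppose that some $k_i$ is nonzero, and put $k=|k_i|$. Let $R_j$ be the space of holomorphic functions of degree $j$ on $\Omega$, and let $R=R_0$. Because $z\cdot a(z)=1$, each $R_j$ is an invertible $R$-module and $R_j\otimes R_l=R_{j+l}$. The function $f_i$ shows that $R_k\cong R$. Hence $P=R_0\oplus\cdots\oplus R_{k-1}$ satisfies $R_1\otimes P\cong P$, and Bass's theorem gives $(R_1)^m\cong R^m$ for some $m\geq1$. In other words, there is a holomorphic $G:\Omega\to GL_m$ of degree $1$. The functions $f_l^m(\det G)^{-k_l}$ have degree $0$.

So in all cases $H^1_d(\Omega,\cc)$ is spanned by finitely many classes $df/f$, where either $f$ has degree $0$, or $f=\det G$ with $G$ as above. It suffices to treat one such $f$, since we can then take a finite direct sum of algebras. We shall find tuples $A$ on $\hh$ and $\tilde A$ on $\hh\oplus\cc^m$, where $m\geq0$, such that $P^c(A)=\Omega$, each $\tilde A_j-(A_j\oplus0)$ has finite rank, and
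\begin{equation}\label{det}
\det K(z)=f(z),\qquad\text{where}\quad K(z)=(A(z)\oplus I_m)^{-1}\tilde A(z),\quad z\in\Omega.
\end{equation}

If $f$ has degree $0$, Theorem \ref{real}, applied to a row of functions, gives $a_j(f-1)=\alpha A^{-1}\beta_j$ for $0\leq j\leq n$. Put $\beta(z)=\sum_jz_j\beta_j$, $m=0$ and $\tilde A(z)=A(z)+\beta(z)\alpha$. Then $\det K=1+\alpha A^{-1}(z)\beta(z)=f$.

If $f=\det G$, Theorem \ref{real}, applied to a block matrix, gives $a_ia_jG=\alpha_iA^{-1}\beta_j$ for $0\leq i,j\leq n$. Put $\alpha(z)=\sum_iz_i\alpha_i$, define $\beta(z)$ as before, and let
\[\tilde A(z)=\begin{pmatrix}A(z)&\beta(z)\\-\alpha(z)&0\end{pmatrix}.\]
Since $\alpha(z)A^{-1}(z)\beta(z)=G(z)$, taking the Schur complement gives (\ref{det}).

Let $\bb$ be the set of pairs $(x,\tilde x)\in B(\hh)\oplus B(\hh\oplus\cc^m)$ for which $\tilde x-(x\oplus0)$ is of trace class, with norm $\|x\|+\|\tilde x-(x\oplus0)\|_1$. This is a Banach algebra with unit, and an equivalent algebra norm gives the unit norm one. A pair is invertible in $\bb$ exactly when both entries are invertible. The functional
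\[\phi(x,\tilde x)=\Tr\big(\tilde x-(x\oplus0)\big)\]
is bounded and central. By (\ref{det}), $\tilde A(z)$ is invertible on $\Omega$, so the tuple ${\mathbf A}=(A,\tilde A)$ in $\bb$ has $P^c({\mathbf A})=\Omega$. On $\Omega$ it factors as
\[{\mathbf A}(z)=\big(A(z),\,A(z)\oplus I_m\big)\,\big(I,\,K(z)\big).\]
Since $\phi$ is central, $\phi(g^{-1}dg)$ is additive under products of invertible functions $g$. The first factor contributes zero. Hence $\phi(\omega_{\mathbf A})=\Tr(K^{-1}dK)=df/f$.
\end{proof}

In particular, a cone as in Theorem \ref{coh} is the resolvent set of a tuple in an algebra having a central functional with $\phi(I)\neq0$ if and only if the circle $\td z$ has infinite order in $H_1(\Omega,\z)$. The algebras in this proof are not $C^*$-algebras, and our construction does not produce positive traces. The following question remains open here.\medskip

{\bf Question B}. Which Stein open subsets of $\pn$ are projective resolvent sets of tuples in $C^*$-algebras with a trace?

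\end{document}
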